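# Pure-point diffraction and a cascade of measurement-induced crossovers in a monitored Fibonacci chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the steady-state fluctuation $F_i$ of the local particle number for half-filled free fermions on a Fibonacci chain under quantum-jump monitoring. Simulations of up to 150 sites have suggested a crossover from a long-range pattern at weak measurement to a pattern fixed by the two adjacent bonds at strong measurement. We prove three results that hold in the thermodynamic limit. First, we obtain the exact leading term of $F_i$ at large measurement strength $\gamma$. It involves four bonds, so five plateaus survive in perpendicular space. Second, for strong hopping modulation, the crossover resolves into a self-similar cascade with an explicit scaling function. Sites whose surroundings agree over a distance growing as a power of $1/\gamma$ then have fluctuations that differ by at least $1/20$. Third, for every $\gamma>0$ and every hopping ratio, the structure factor converges to a sum of Bragg peaks with no diffuse part. This settles a question left open by the simulations.

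## I. Introduction

Continuous measurement produces an ensemble of quantum trajectories that can have structure even when the averaged state is featureless [1]. Detecting this structure requires quantities that are nonlinear in the state. For free fermions, such quantities have been studied mainly by simulation and replica field theory [2–4], and the distribution of the local density has been computed numerically [5]. Exact results were recently found for the variance of the number of quantum jumps [6]. That variance is determined by the averaged dynamics, whereas the nonlinear quantities obey no closed linear equation of the same kind.

For quasiperiodic systems, much of the work concerns entanglement and localization [7,8]. Matsubara and Yamamoto [9] instead simulated the trajectory-averaged number variance $F_i$ on Fibonacci chains of up to 150 sites. At weak measurement they found a modulation that the two bonds adjacent to a site do not explain. At strong measurement they found that five clusters in perpendicular space merge into three, labeled by those two bonds. Both regimes showed Bragg peaks. They left open whether these features persist in the thermodynamic limit, and whether the structure factor at intermediate measurement strength consists of Bragg peaks or becomes broad.

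In this paper, we treat the same model analytically, with error bounds that stay controlled as the system grows. Theorem 1 gives the exact strong-measurement law and shows that the five clusters do not merge. Theorem 2 proves long-range dependence at weak measurement for strongly modulated chains, and identifies one crossover for each generation of the lattice. Theorem 3 shows that the limiting structure factor is pure point at all measurement strengths. The proof of Theorem 2 uses the decimation of Niu and Nori and of Kalugin, Kitaev, and Levitov [10], together with truncations of the known zero-energy states [11]. The proof of Theorem 3 is inspired by the entropy method of Rebeschini and van Handel for classical filters [12], and uses a spacetime area law of the type found by Kull, Allard Guérin, and Brukner [13]. We derive the versions that we need.

Section II defines the lattice and the dynamics. Section III states the theorems and their consequences, and Sec. IV summarizes them and their limits. The proofs are in Appendices A–C.

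## II. Model

### A. Fibonacci chain

Let $\tau=(1+\sqrt5)/2$. We rescale perpendicular space [14] to unit width and give site $j$ the coordinate

$$
y_j=y_0+j\tau^{-2}\pmod 1,\qquad -\tfrac12<y_j<\tfrac12 . \tag{1}
$$

The bond $(j,j+1)$ has type $s$ if $y_j>\tau^{-3}/2$, and type $\ell$ otherwise. We take $y_0\notin\frac12+\mathbb Z+\tau\mathbb Z$ to avoid boundary cases. Every finite Fibonacci word arises in this way.

The *$R$-environment* of site $i$ is the word formed by the $2R$ bonds between $i-R$ and $i+R$. It is constant on each of the $2R+1$ intervals cut out by the points $\frac12+m\tau^{-2}$ with $|m|\le R$. These intervals have length at least $c/R$, because $\operatorname{dist}(m\tau,\mathbb Z)\ge c/|m|$ for $m\neq0$. Throughout, $c$, $C$, and the constants in $O(\cdot)$ are absolute.

Define the sites of generation $k$ by

$$
\Sigma_k=\{j:\ |y_j|<\tau^{-3k}/2\}. \tag{2}
$$

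Thus $\Sigma_0$ is the whole chain, and $\Sigma_1$ consists of the sites between two $\ell$ bonds. Starting from a site of $\Sigma_1$, Eq. (1) returns to $\Sigma_1$ after the word $\ell s\ell$ if $y<-\tau^{-6}/2$, and after $\ell s\ell s\ell$ otherwise. The coordinate changes by $\tau^{-4}$ and $-\tau^{-5}$, respectively. Hence $\Sigma_1$ is itself a Fibonacci chain, with coordinate $-\tau^3y$.

By iteration, consecutive sites of $\Sigma_k$ are separated by words $s_k$ or $\ell_k$, where $s_0=s$, $\ell_0=\ell$, and

$$
s_{k+1}=\ell_ks_k\ell_k,\qquad \ell_{k+1}=\ell_ks_k\ell_ks_k\ell_k . \tag{3}
$$

All these words have odd length. The length of $s_k$ is $d_k=1,3,13,55,\dots$, which grows as $\tau^{3k}$.

A site of $\Sigma_{k+1}$ lies between two words $\ell_k$. Every other site $i$ of $\Sigma_k$ is joined by $s_k$ to a unique *partner* $i^*$. For $k\ge1$, the word $s_k$ is both a prefix and a suffix of $\ell_k$. All sites of $\Sigma_k$ therefore have the same $d_k$-environment.

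### B. Setup

We place $L/2$ fermions on a ring of even length $L\ge8$, with

$$
H=-\sum_{j=0}^{L-1}J_j\,(c_j^\dagger c_{j+1}+\mathrm{H.c.}). \tag{4}
$$

The hopping $J_j>0$ equals $J_\ell$ or $J_s$ according to the bond type, and $J=\max_jJ_j$. We call site $0\equiv L$ the seam.

Site $j$ produces a detector click at rate $\gamma p_j$, where $p_j=\langle n_j\rangle$. A click maps the state $\psi$ to $n_j\psi/\sqrt{p_j}$. For general Hermitian jump operators $Q_j$, a record $Y=\{(j_1,t_1),\dots,(j_m,t_m)\}$ on $[0,T]$ acts through [15]

$$
M(Y)=\gamma^{m/2}e^{-G(T-t_m)}Q_{j_m}\cdots Q_{j_1}e^{-Gt_1},\qquad G=iH+\frac\gamma2\sum_jQ_j^2 . \tag{5}
$$

Our model has $Q_j=n_j$. The probability density of the record is $|M(Y)\psi|^2$. Hence the map $W_T:\psi\mapsto M(\cdot)\psi$ is an isometry into vector-valued functions of the record.

A *steady state* means any stationary probability distribution of $\psi$, and an overline denotes the average in it. Expectations of continuous functions of the evolved state depend continuously on the initial state. Every limit point of the long-time averages started from the Néel state is therefore a steady state. Our bounds hold for all steady states, so uniqueness is not assumed.

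The mean density matrix $\rho$ satisfies

$$
\frac{d}{dt}\operatorname{Tr}\rho^2=-\gamma\sum_j\|[n_j,\rho]\|_2^2 .
$$

A stationary $\rho$ thus commutes with every $n_j$, and then with $H$. Since hopping connects all configurations, $\rho$ is maximally mixed in the half-filled sector. In particular, the occupations of any $m$ sites are within $O(m/L)$ in total variation of independent fair coins [16].

## III. Results

### A. Fluctuations of the local particle number

The quantity of interest is

$$
F_i=\overline{\langle n_i^2\rangle-\langle n_i\rangle^2}=\overline{p_i(1-p_i)} . \tag{6}
$$

We handle its nonlinearity by writing it as a least-squares error. Related estimator bounds appear in Ref. [17].

For a vector-valued function $\Psi(\psi,Y)$, let $\|\Psi\|^2$ be the integral of $|\Psi|^2$ over records, averaged over the steady-state initial vector $\psi$. For an observable $0\le O\le1$, define

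$$
\mathcal F_O(\Psi)=\min_g\|(O-g)\Psi\|^2 , \tag{7}
$$

where $g(\psi,Y)$ takes values in $[0,1]$. The optimal $g$ is the normalized expectation value of $O$. Stationarity then gives $F_i=\mathcal F_{n_i}(W_T\psi)$ for every $T\ge0$.

The functional $\mathcal F_O$ is additive over disjoint sets of $(\psi,Y)$. Since $O-g$ has norm at most one, it also satisfies

$$
\left|\sqrt{\mathcal F_O(\Psi)}-\sqrt{\mathcal F_{O'}(\Psi')}\right|\le\|\Psi-\Psi'\|+\|O-O'\|\,\|\Psi\| . \tag{8}
$$

We can therefore approximate the linear map $W_T$ near site $i$ while keeping the dynamics elsewhere exact.

### B. Spatial nonuniformity under strong measurement

Define

$$
\phi(a,b)=\int_0^\infty\!\!\int_0^\infty e^{-u-v}\,\frac{a^2b^2u^2v^2}{a^2u^2+b^2v^2}\,du\,dv . \tag{9}
$$

**Theorem 1.** *For arbitrary positive hoppings with $\lambda=J/\gamma\le1/2$, every site satisfies*

$$
F_i=\frac{1}{\gamma^2}\left[J_{i-1}^2+J_i^2+\frac{\phi(J_{i-2},J_{i-1})+\phi(J_i,J_{i+1})}{8}\right]+O\!\left(\lambda^3\ln^2\lambda+\frac{\lambda^2}{L}\right). \tag{10}
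$$

The proof is in Appendix A. The first two terms come from virtual hops across the adjacent bonds. The $\phi$ terms come from a click on a nearly empty site whose two neighbors are occupied. The click does not reveal which neighbor supplied the particle, so it leaves a hole in superposition over both. Such clicks occur at a rate of order $J^2/\gamma$, and the superposition lasts a time $1/\gamma$. They therefore contribute at leading order.

Substituting $u=rx$ and $v=r(1-x)$ gives $\phi(a,a)=(3\pi/4-2)a^2$. The infinite uniform chain thus has $F_i\simeq(3/2+3\pi/16)J^2/\gamma^2$.

For the Fibonacci chain, put

$$
Z=J_\ell^2+J_s^2+\tfrac14\phi(J_\ell,J_s),\qquad \Delta=\tfrac18\left[\phi(J_\ell,J_s)-\phi(J_\ell,J_\ell)\right].
$$

Taking $L\to\infty$ and $\gamma\to\infty$ gives the following values away from the seam.

| Perpendicular space | 2-environment, up to reflection | Limit of $\gamma^2F_i$ |
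|---|---|---|
| $\lvert y\rvert<\tau^{-3}/2$ | $(s,\ell,\ell,s)$ | $Z-(J_s^2-J_\ell^2)$ |
| $\tau^{-3}/2<\lvert y\rvert<\frac12-\tau^{-3}$ | $(s,\ell,s,\ell)$ | $Z$ |
| $\lvert y\rvert>\frac12-\tau^{-3}$ | $(\ell,\ell,s,\ell)$ | $Z-\Delta$ |

The derivative of the fraction in Eq. (9) with respect to $b^2$ lies strictly between $0$ and $v^2$. Hence $0<\partial\phi/\partial(b^2)<2$, and

$$
0<\frac{\Delta}{J_s^2-J_\ell^2}<\frac14\qquad(J_\ell\ne J_s). \tag{11}
$$

The limiting profile therefore has five plateaus with three distinct heights. The two-valued profile of Ref. [9] is a good approximation, but it does not become exact as $\gamma\to\infty$. For $J_\ell/J_s=0.4$, the bound $\phi(a,b)\le ab/2$ gives $\Delta/Z<0.02$, so the splitting is easy to miss numerically.

### C. Cascade of crossovers in perpendicular space

We next lower $\gamma$ in a strongly modulated chain. Set

$$
\epsilon=\frac{J_\ell}{J_s},\qquad \Gamma_k=\epsilon^{2k}J_s,\qquad \eta_k=\epsilon\sqrt{k+1},\qquad \delta=\eta_k\left(1+\frac{\Gamma_k}{\gamma}\right).
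$$

**Theorem 2.** *Let $k\ge0$ and $\eta_k\le1/2$, and let $i\in\Sigma_k$ be more than $3d_k$ sites from the seam.*

*(a) If $\delta\le1/2$, then*

$$
F_i=O\!\left(\delta|\ln\delta|+\frac1L\right)+
\begin{cases}
\dfrac{1}{16+(\gamma/\Gamma_k)^2}, & i\notin\Sigma_{k+1},\\[2mm]
0,& i\in\Sigma_{k+1}.
\end{cases} \tag{12}
$$

*(b) If $i\notin\Sigma_{k+1}$, then for every $\gamma>0$,*

$$
F_i\ge\frac1{16}-C\left(\eta_k+\sqrt{\gamma/\Gamma_k}\right). \tag{13}
$$

The proof is in Appendix B. The same crossover repeats each time $\gamma$ is reduced by $\epsilon^2$ and perpendicular space is magnified by $\tau^3$.

Between two crossovers, where $\Gamma_{k+1}\ll\gamma\ll\Gamma_k$ and $\eta_{k+1}\ll1$, the theorem applies to every site away from the seam. Part (a) at generation $k+1$ gives $F_i\approx0$ on $\Sigma_{k+1}$. Part (b) at generations $0,\dots,k$ gives $F_i\ge1/16-o(1)$ everywhere else. The sites frozen by the Zeno effect thus form an inflated Fibonacci chain of density $\tau^{-3(k+1)}$.

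**Corollary.** *There is an absolute constant $\eta_*>0$ with the following property. If $k\ge1$, $\eta_{k+1}\le\eta_*$, and $\Gamma_{k+1}\le\gamma\le\Gamma_k$, then for large $L$ and away from the seam,*

$$
F_i-F_j\ge\frac1{20}\qquad\text{for all } i\in\Sigma_k\setminus\Sigma_{k+1},\quad j\in\Sigma_{k+2}. \tag{14}
$$

*Both sets have positive density, and all these sites have the same $d_k$-environment.*

*Proof.* Part (a) at generation $k+1$ has $\delta\le2\eta_*$, so $F_j$ is small. For site $i$, use part (a) if $\gamma\ge\sqrt{\eta_k}\,\Gamma_k$, and part (b) otherwise. In both cases $F_i\ge1/17-C\eta_*^{1/4}-C/L$. The claim follows for small enough $\eta_*$. ∎

In this regime,

$$
d_k\asymp(J_s/\gamma)^{\nu},\qquad \nu=\frac{3\ln\tau}{2\ln(1/\epsilon)} . \tag{15}
$$

Bonds farther away than this length change $F_i$ by at least one fifth of its full range $[0,1/4]$. The corollary covers a number of generations of order $\epsilon^{-2}$, and hence distances up to $\exp(c/\epsilon^2)$.

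### D. Structure-factor analysis

As in Ref. [9], we define

$$
S(q)=\frac1L\Big|\sum_{j=0}^{L-1}(F_j-F_{\rm space})e^{iqj}\Big|^2,\qquad F_{\rm space}=\frac1L\sum_jF_j . \tag{16}
$$

The next result needs no small parameter. Let $\xi=1+J/\gamma$.

**Theorem 3.** *For all $J_\ell,J_s,\gamma>0$ there are functions $f$ and $f_R$ ($R\ge1$) on perpendicular space, with values in $[0,1/4]$, that do not depend on $L$, $y_0$, or the steady state. The function $f_R$ depends only on the $R$-environment, and*

$$
\frac1L\sum_i|F_i-f_R(y_i)|\le C\left(\frac\xi R+\frac RL\right),\qquad \int|f-f_R|\,dy\le\frac{C\xi}{R}. \tag{17}
$$

*Let $a_n=\int f(y)e^{-2\pi iny}dy$ and $q_n=2\pi n\tau^{-2}$ (mod $2\pi$). As $L\to\infty$,*

$$
S(q)\longrightarrow2\pi\sum_{n\ne0}|a_n|^2\,\delta(q-q_n) \tag{18}
$$

*weakly as measures on the circle. Moreover, $S(q_n)/L\to|a_n|^2$ for $n\neq0$, and $S(q)/L\to0$ at every other $q$. The amplitudes obey $|a_n|\le C\xi\ln(2|n|)/|n|$ for $n\ne0$.*

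The proof is in Appendix C. It does not use Gaussianity. It also applies when an interaction $V\sum_jn_jn_{j+1}$ is added, with $J$ replaced by $J+|V|$.

Theorem 3 answers the question about intermediate $\gamma$ raised in Ref. [9]. No broad component survives, whether absolutely continuous or singular continuous. Equation (17) also shows that, on spatial average, bonds much farther away than $\xi$ have little influence on $F_i$.

By Eq. (17), the average of $F_i$ over the sites with $y_i$ in any interval converges to the average of $f$ over that interval. The sitewise bounds of Theorems 1 and 2 therefore hold for $f$ almost everywhere. The Fourier transform of the five-plateau profile gives, for $n\ne0$,

$$
\gamma^2a_n=-\frac{\sin(\pi n\tau^{-3})}{\pi n}\left[J_s^2-J_\ell^2+2(-1)^n\Delta\cos(\pi n\tau^{-3})\right]+O(J^2\lambda\ln^2\lambda). \tag{19}
$$

For $J_\ell\neq J_s$, the bracket is nonzero by Eq. (11), and the sine is nonzero because $\tau^{-3}$ is irrational. Each allowed peak is thus present for all sufficiently large $\gamma$, with intensity proportional to $\gamma^{-4}$.

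In the regime of the corollary, $f$ is nonconstant, so Bragg peaks are present there too. A single golden-mean cosine cannot describe the profile uniformly once $k$ is large. Indeed, a trigonometric polynomial within $1/80$ of $f$ must vary by $1/40$ across a window of width $\tau^{-3k}$. Bernstein's inequality then forces its degree to be at least $\tau^{3k}/(80\pi)$.

### E. Correlation functions

The cascade also appears in $C_{i,j}=\overline{\langle n_i\rangle\langle n_j\rangle-\langle n_in_j\rangle}$. Take $i\in\Sigma_k\setminus\Sigma_{k+1}$ under the conditions of Theorem 2(a). Appendix B shows that the mean variance of $n_i+n_{i^*}$ is $O(\delta^2\ln^2\delta)$. The difference $F_i-C_{i,i^*}$ is the mean covariance of $n_i$ with this sum. The Cauchy–Schwarz inequality therefore gives

$$
C_{i,i^*}=\frac{1}{16+(\gamma/\Gamma_k)^2}+O\!\left(\delta|\ln\delta|+\frac1L\right),\qquad|i-i^*|=d_k . \tag{20}
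$$

Steady states reached from the Néel state consist of Slater determinants, so $C_{i,j}\ge0$ for $j\ne i$ by Wick's theorem. Number conservation gives $\sum_{j\ne i}C_{i,j}=F_i$. The correlations of $i$ with all sites other than $i^*$ thus add up to only $O(\delta|\ln\delta|)$. For $\gamma\sim\Gamma_k$ and small $\eta_k$, nearly all of the correlation is carried by one site at distance $d_k$.

## IV. Summary

We have proved that the number fluctuations of the monitored Fibonacci chain have a pure-point structure factor in the thermodynamic limit at every measurement strength. At strong measurement, we obtained the profile and all Bragg amplitudes to leading order, including a next-nearest-bond term that keeps five plateaus separate. For strong modulation, we showed that lowering $\gamma$ unfreezes the chain one generation at a time. This produces order-one dependence on distant bonds and order-one correlations between distant partners.

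Theorems 1 and 2 are asymptotic, and we have not optimized their constants. They do not give quantitative values at the parameters simulated in Ref. [9], nor do they explain the dominance of two peaks seen there at $J_\ell/J_s=0.4$ and $\gamma/J_s=0.1$. Theorem 2 requires $k\epsilon^2$ to be small, so the limit $\gamma\to0$ at fixed hopping ratio remains open. It is also open whether $f$ is nonconstant for every $\gamma>0$ whenever $J_\ell\ne J_s$.

## Appendix A: Strong-measurement expansion

Set $\gamma=1$, $T=8\ln(1/\lambda)$, and $\kappa=\lambda T$, so that $e^{-T/4}=\lambda^2$. Write $\mathcal F=\mathcal F_{n_i}$. For a splitting $H=H_0+H_1$, Duhamel's formula reads

$$
W_T=W_T^0-i\int_0^TW_{T-t}H_1W_t^0\,dt ,
$$

where records are concatenated. Every $W$ here is an isometry. Dropping $H_1$ thus costs at most $T\|H_1\|$ in norm, and keeping it to first order costs at most $(T\|H_1\|)^2/2$. Neither bound depends on $H_0$.

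**Step 1: the state is locally close to a configuration.** Let $g_j$ indicate whether site $j$ clicks during a period of length $T/2$. Removing the two bonds at $j$ costs at most $\kappa$. Then $n_j$ is conserved, and it differs from $g_j$ only if an occupied site fails to click. Therefore

$$
\|(n_j-g_j)W_{T/2}\|\le\kappa+e^{-T/4}\le2\kappa . \tag{A1}
$$

In particular, $F_j\le4\kappa^2$.

Let $\Lambda=\{i-2,\dots,i+2\}$. Round the initial densities $p_j$ to obtain a configuration $\sigma=\sigma(\psi)$ on $\Lambda$. Let $\chi$ be the projection of $\psi$ onto this configuration. Then

$$
\|\psi-\chi\|^2\le\sum_{j\in\Lambda}\overline{\min(p_j,1-p_j)}\le2\sum_{j\in\Lambda}F_j=O(\kappa^2). \tag{A2}
$$

**Step 2: the initial error is forgotten.** From now on, $H_1$ consists of the six bonds touching $\Lambda$. Let $\mathcal A$ be the event that the sites of $\Lambda$ clicking during $[0,T/2]$ are exactly those occupied in $\sigma$. Under $H_0$, the configuration on $\Lambda$ is frozen, and this test misidentifies it only if an occupied site stays silent. Hence

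$$
\|1_{\mathcal A}W_T^0(\psi-\chi)\|+\|1_{\mathcal A^c}W_T^0\chi\|=O(\lambda^2).
$$

Combining this with Eq. (A2) and $\|W_T-W_T^0\|\le6\kappa$ gives $\|1_{\mathcal A}W_T(\psi-\chi)\|=O(\kappa^2)$.

The same estimates show that $1_{\mathcal A^c}W_T\psi$ and $1_{\mathcal A^c}W_T\chi$ have norm $O(\kappa)$. The event $\mathcal A$ involves only the first half of the record, so Eq. (A1) can be applied to the second half. Both of these vectors therefore have $\mathcal F=O(\kappa^4)$.

Additivity and Eq. (8) now give

$$
\sqrt{F_i}=\sqrt{\mathcal F(W_T\chi)}+O(\kappa^2)=\sqrt{\mathcal F(\Phi)}+O(\kappa^2), \tag{A3}
$$

where $\Phi$ is $W_T\chi$ expanded to first order in $H_1$.

**Step 3: evaluation to first order.** Fix $\psi$ and a record. The zeroth-order term and the terms with different single hops end in different configurations on $\Lambda$, so they are orthogonal. Let $w_{\rm flip}$ and $w_{\rm keep}$ be the total squared norms of the terms with $n_i\ne\sigma_i$ and $n_i=\sigma_i$. The record contributes

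$$
\frac{w_{\rm flip}\,w_{\rm keep}}{w_{\rm flip}+w_{\rm keep}}
$$

to $\mathcal F(\Phi)$.

A hop $a\to b$ inside $\Lambda$ must occur after all clicks at $a$ and before all clicks at $b$. Its amplitude has modulus equal to the hopping times the length of the allowed time interval. The remaining factor is common to all such hops and to the zeroth-order term. It consists of the exterior evolution and the damping $e^{-|\sigma|T/2}$, where $|\sigma|$ is the number of particles in $\Lambda$. Integrating the exterior record gives $|\chi|^2$, which we suppress for now.

To first order, at most one initially empty site of $\Lambda$ can click. There are three cases.

1. *No initially empty site clicks.* Let $w_0$ be the zeroth-order weight. Then $w_{\rm keep}\ge w_0$ and $w_{\rm flip}=w_0\sum_bJ_b^2u_b^2$. The sum runs over the bonds at $i$ with exactly one occupied end, and $u_b\le T$ is the time since the last click at that end. Since $w_{\rm flip}/w_{\rm keep}\le2\kappa^2$, the contribution is $w_{\rm flip}[1+O(\kappa^2)]$. Under $w_0$, the time $u_b$ is a unit exponential variable capped at $T$. Each such bond therefore contributes $2J_b^2+O(\kappa^4)$.

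2. *The initially empty site that clicks is $i$ or $i\pm2$.* All surviving terms have the same value of $n_i$, so the contribution vanishes.

3. *That site is $i+1$, or symmetrically $i-1$.* Both weights can be nonzero only if $(\sigma_i,\sigma_{i+1},\sigma_{i+2})=(1,0,1)$. Let $t$ be the time of the first click at $i+1$. Let $t-u$ and $t-v$ be the times of the last clicks at $i$ and $i+2$, taken as $0$ if there are none. We need $u,v>0$, and the two weights are then proportional to $J_i^2u^2$ and $J_{i+1}^2v^2$. Integrating all other clicks gives the measure
$$
e^{-2T}e^{t-u}e^{t-v}e^{T-t}\,dt\,du\,dv=e^{-(T-t)}e^{-u-v}\,dt\,du\,dv
$$
for $u,v<t$. Including the records without a click at $i$ or $i+2$ makes $u$ and $v$ independent unit exponentials capped at $t$. Removing the caps changes the integral over $u,v$ by $O(\lambda^2e^{-t/2})$. The total is $\phi(J_i,J_{i+1})+O(\kappa^4)$.

Finally, we restore $|\chi|^2$ and average over $\psi$. By Eq. (A2) and the form of $\rho$, each configuration on $\Lambda$ has weight $2^{-5}+O(\kappa^2+1/L)$. Up to this error, a bond has exactly one occupied end with probability $1/2$, and the pattern $(1,0,1)$ has probability $1/8$.

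Thus $\mathcal F(\Phi)$ equals the bracket in Eq. (10), up to $O(\kappa^4+\lambda^2/L)$. Squaring Eq. (A3) adds an error $O(\lambda\kappa^2)=O(\lambda^3\ln^2\lambda)$. This proves Theorem 1. ∎

## Appendix B: Reduction to a monitored pair

**Step 1: orbitals of generation $k$.** Let $h$ be the single-particle Hamiltonian. For $i\in\Sigma_k$, let $i_\pm$ be its two neighbors in $\Sigma_k$. We construct a real vector $|i,k\rangle$ that has amplitude $1$ at $i$, lives on the even or odd sublattice containing $i$, and is supported strictly between $i_-$ and $i_+$. It satisfies

$$
h|i,k\rangle=-K_-|i_-\rangle-K_+|i_+\rangle,\qquad\langle i,k|i,k\rangle\le e^{2k\epsilon^2}. \tag{B1}
$$

Here $K_\pm$ equals $K_s=(-1)^k\Gamma_k$ across a word $s_k$, and $K_\ell=\epsilon\Gamma_k$ across a word $\ell_k$.

For $k=0$, take $|i,0\rangle=|i\rangle$. For the induction step, number the sites of $\Sigma_k$ consecutively, with $i\in\Sigma_{k+1}$ labeled $0$. Put $z=-K_\ell/K_s$ and

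$$
|i,k+1\rangle=|0,k\rangle+\sum_\pm\Big(z\,|{\pm2},k\rangle+\theta_\pm z^2\,|{\pm4},k\rangle\Big),
$$

where $\theta_\pm=1$ if the word on that side is $\ell_{k+1}$, and $\theta_\pm=0$ otherwise.

When $h$ is applied, the amplitudes at $\pm1$ cancel. On a side with word $s_{k+1}$, the term $(K_\ell^2/K_s)|{\pm3}\rangle$ remains. On a side with word $\ell_{k+1}$, this term also cancels, leaving $-(K_\ell^3/K_s^2)|{\pm5}\rangle$. These are the required coefficients at generation $k+1$. The summands have disjoint supports and $|z|=\epsilon$, so the bound on the squared norm grows by at most $1+2\epsilon^2+2\epsilon^4\le e^{2\epsilon^2}$. The sublattice property follows because all words in Eq. (3) have odd length.

**Step 2: comparison of monitored evolutions.** Consider two models $(H,Q_a)$ and $(H',Q'_a)$. Differentiating Eq. (5), as in the two-sided master equation of Ref. [18], gives

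$$
\frac d{dt}W_t^\dagger W'_t=W_t^\dagger(B-D)W'_t,
$$

$$
B=i(H-H')+\frac\gamma2\sum_a[Q_a,Q_a'],\qquad D=\frac\gamma2\sum_a(Q_a-Q_a')^2 .
$$

Since $B$ is anti-Hermitian, $\operatorname{Re}\langle W_t\psi,BW_t\psi\rangle=0$. For a unit vector $\psi$, the distance $x=\|(W_t-W_t')\psi\|$ therefore obeys $d(x^2)/dt\le2\|D\|+2\|B\|x$. Integrating and solving for the maximum of $x$ gives

$$
\|W_T-W_T'\|\le\sqrt{2T\|D\|}+2T\|B\| . \tag{B2}
$$

**Step 3: decoupling the pair.** Let $i\in\Sigma_k\setminus\Sigma_{k+1}$, and write $\eta=\eta_k$. Rotate $|i\rangle$ into the normalized $|i,k\rangle$ within the plane they span, and do the same for $i^*$. The two planes lie on opposite sublattices and are orthogonal. The combined rotation $U$ differs from the identity by an operator of rank at most four and norm $O(\eta)$.

Use primes for the state and operators in the rotated frame. The Hamiltonian has matrix $U^{\mathsf T}hU$, and $n_a'$ has matrix $U^{\mathsf T}\Pi_aU$, where $\Pi_a=|a\rangle\langle a|$. The mean state is unchanged by the rotation.

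By Eq. (B1), the rows and columns $i,i^*$ of $U^{\mathsf T}hU$ differ by $O(\eta\Gamma_k)$ in norm from those of an isolated pair with hopping $\pm\Gamma_k$. Replace them by those of the isolated pair, and call the resulting Hamiltonian $H^{\rm p}$. The norm of a fermion bilinear is at most the trace norm of its matrix. The change has rank at most four, so $\|H'-H^{\rm p}\|=O(\eta\Gamma_k)$.

For the jump operators,

$$
\sum_a\|n_a-n_a'\|^2\le4\|U-1\|_2^2=O(\eta^2),\qquad
\sum_a[\Pi_a,U^{\mathsf T}\Pi_aU]=U_{\rm d}U-U^{\mathsf T}U_{\rm d},
$$

where $U_{\rm d}$ is the diagonal part of $U$. The last matrix has trace norm $O(\eta)$, because $\|U_{\rm d}-1\|_1\le\|U-1\|_1$.

Let $W^{\rm p}$ be the evolution with Hamiltonian $H^{\rm p}$ and jump operators $n_a$. Equations (8) and (B2) give

$$
\left|\sqrt{F_i}-\sqrt{\mathcal F_{n_i}(W^{\rm p}_T\psi')}\right|\le C\eta\,[1+(\gamma+\Gamma_k)T]. \tag{B3}
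$$

The same estimate holds for the observable $(n_i+n_{i^*})/2$.

**Step 4: proof of part (a).** Under $W^{\rm p}$, the pair occupation $m=n_i+n_{i^*}$ is conserved. Let $P_m$ be its projectors. Given $m$, the number of clicks on the pair is Poisson distributed with mean $m\gamma T$. Divide the records into sets $\mathcal A_m$ according to which of the three means is closest. Poisson tail bounds give

$$
\|1_{\mathcal A_m^c}W_T^{\rm p}P_m\|\le Ce^{-c\gamma T}.
$$

By Eq. (8) and additivity, we may evaluate the three sectors separately, at a cost $Ce^{-c\gamma T}$ in $\sqrt{\mathcal F}$.

The sectors $m=0$ and $m=2$ have no variance of $n_i$. The sector $m=1$ has mean weight $L/[2(L-1)]$. In it, each click on the pair places the particle on a definite site. A time $t$ after the last such click, the variance is $\frac14\sin^2(2\Gamma_kt)$, whatever the record elsewhere. Up to an error $e^{-\gamma T}$, its average is

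$$
\int_0^\infty\gamma e^{-\gamma t}\,\tfrac14\sin^2(2\Gamma_kt)\,dt=\frac{2\Gamma_k^2}{\gamma^2+16\Gamma_k^2}.
$$

Choosing $\gamma T=|\ln\delta|/c$ in Eq. (B3) proves the first case of Eq. (12). The pair occupation has zero variance in each sector. Its mean variance in the original model is thus $O(\delta^2\ln^2\delta)$, as used in Sec. III E.

For $i\in\Sigma_{k+1}$, Eq. (B1) gives $h|i,k\rangle=O(\epsilon\Gamma_k)$. The same argument then decouples the single site $i$. Both of its sectors have zero variance, which proves the second case.

**Step 5: proof of part (b).** We may assume $\gamma\le\Gamma_k$. Take $T=\pi/(4\Gamma_k)$, and set the two jump operators on the pair to zero. By Eq. (B2), this changes $W_T^{\rm p}$ by at most $\sqrt{2\gamma T}$.

The evolution now factorizes into a unitary on the pair and a monitored evolution of the rest. Let $\Phi$ be the result of applying only the latter to $\psi'$. Let $\tilde n$ be $n_i$ evolved under the former. Equation (B3) gives

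$$
\mathcal F_{\tilde n}(\Phi)\le F_i+C\left(\eta+\sqrt{\gamma/\Gamma_k}\right).
$$

The evolution of the rest is an isometry commuting with $n_i$. Reusing the initial optimal $g$ in Eq. (7) therefore gives

$$
\mathcal F_{n_i}(\Phi)\le\mathcal F_{n_i}(\psi')\le F_i+C\eta .
$$

In the sector $m=1$, we have $n_i=(1+\sigma^z)/2$ and $\tilde n=(1\pm\sigma^y)/2$. Their variances sum to at least $1/4$ in any state of that sector, since $\langle\sigma^z\rangle^2+\langle\sigma^y\rangle^2\le1$. Both operators commute with $m$, so each total variance is at least the weighted sum of the sector variances. The sector has mean weight at least $1/2$. Hence $\mathcal F_{n_i}(\Phi)+\mathcal F_{\tilde n}(\Phi)\ge1/8$, and Eq. (13) follows. ∎

## Appendix C: Thermodynamic limit

We take $f_1=0$. The first bound in Eq. (17) is trivial if $R=1$ or $L<8R$, so assume otherwise. Put $r=\lfloor R/2\rfloor$ and $T=r/(16J)$.

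**Step 1: information crossing the boundary of a block.** Let $\Lambda$ be a block of $r$ consecutive sites. Let $Y_\Lambda$ and $Y_{\rm out}$ be the records inside and outside it during $[0,T]$. We claim that the mutual information satisfies

$$
I(Y_\Lambda:\psi,Y_{\rm out})\le2r\ln2+8JT . \tag{C1}
$$

At fixed particle number, the Jordan–Wigner transformation turns each bond into $\pm\frac12J_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})$. Let party A hold the spins in $\Lambda$ and a register for $Y_\Lambda$. Let party B hold the other spins and registers for $\psi$ and $Y_{\rm out}$. Their quantum mutual information $\mathcal S_{\rm A}+\mathcal S_{\rm B}-\mathcal S_{\rm AB}$ is initially at most $2r\ln2$.

Split the dynamics into Trotter steps of two kinds. The first kind is the monitored evolution without the two bonds joining A to B. It is a local operation and cannot increase the mutual information. The second kind is the unitary evolution under those two bonds, which preserves $\mathcal S_{\rm AB}$.

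To bound $\dot{\mathcal S}_{\rm A}$ in a unitary step, purify the state and give the purifying system to B. Let $\mu_a$ be the Schmidt weights. As in Ref. [19], a Hamiltonian term $P\otimes P'$ with Hermitian factors of norm at most one contributes at most

$$
\sum_{a,b}\sqrt{\mu_a\mu_b}\,\Big|\ln\frac{\mu_a}{\mu_b}\Big|\,|P_{ab}P'_{ab}|\le\sum_{a,b}(\mu_a+\mu_b)|P_{ab}P'_{ab}|\le2 .
$$

We used $\sqrt{xy}\,|\ln(x/y)|\le|x-y|$ and then the Cauchy–Schwarz inequality. There are four such terms, each with coefficient at most $J/2$. Thus $|\dot{\mathcal S}_{\rm A}|\le4J$, and likewise $|\dot{\mathcal S}_{\rm B}|\le4J$. Discarding the spins gives Eq. (C1) for the Trotterized dynamics.

The registers can be kept finite by coarse-graining $\psi$ and the clicks of each step, since classical mutual information is the supremum over such coarse-grainings. As the step size tends to zero, the record densities converge pointwise, and hence in total variation. Lower semicontinuity of mutual information completes the proof of Eq. (C1).

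**Step 2: local clicks predict the density.** We use two standard facts about point processes with bounded intensities [20]. A process with conditional intensities $\gamma p_j(t)$ has likelihood

$$
\prod_m\gamma p_{j_m}(t_m^-)\,\exp\Big(-\gamma\int_0^T\sum_jp_j\,dt\Big).
$$

If only part of the information is retained, the intensities are replaced by their conditional expectations given the retained past.

Let $\hat p_j$ be that conditional expectation, given the past of $Y_\Lambda$ for $j\in\Lambda$, and given $\psi$ and the past of $Y_{\rm out}$ otherwise. Averaging the log-likelihood ratio gives

$$
I(Y_\Lambda:\psi,Y_{\rm out})=\gamma\int_0^T\sum_j\overline{p_j\ln(p_j/\hat p_j)-p_j+\hat p_j}\;dt
\ \ge\ \frac\gamma2\int_0^T\sum_{j\in\Lambda}\overline{(p_j-\hat p_j)^2}\,dt . \tag{C2}
$$

The inequality holds because $x\ln x$ has second derivative at least $1$ on $(0,1]$.

Let $\tilde F_i$ be the minimum of $\|(n_i-g)W_T\psi\|^2$ over functions $g$ of the clicks in $[i-r,i+r]\times[0,T]$ alone. Since $\langle(n_i-g)^2\rangle=p_i(1-p_i)+(p_i-g)^2$,

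$$
\tilde F_i-F_i=\min_g\overline{[p_i(T)-g]^2}\ge0 .
$$

For $i\in\Lambda$ and $t\le T$, the predictor $\hat p_i(t)$, shifted in time by $T-t$, is an admissible $g$. Stationarity therefore gives $\tilde F_i-F_i\le\overline{[p_i(t)-\hat p_i(t)]^2}$. Insert this in Eq. (C2), use Eq. (C1), and average over the $L$ positions of $\Lambda$. The result is

$$
\frac1L\sum_i|\tilde F_i-F_i|\le\frac{4\ln2}{\gamma T}+\frac{16J}{\gamma r}\le\frac{61J}{\gamma r}. \tag{C3}
$$

**Step 3: $\tilde F_i$ is insensitive to distant bonds.** For fixed $g$, the cost $\|(n_i-g)W_T\psi\|^2$ is linear in the initial density matrix, so a Lieb–Robinson argument applies [21]. The cost equals $\operatorname{Tr}[\rho X_T(\varnothing)]$, where $X_0(Y)=[n_i-g(Y)]^2$ and

$$
\partial_tX_t(Y)=i[H,X_t(Y)]+\gamma\sum_j\Big[n_jX_t\big(Y\cup\{(j,T-t)\}\big)n_j-\tfrac12\{n_j,X_t(Y)\}\Big].
$$

This evolution is positive and preserves the identity. It is therefore a contraction in the norm $\sup_Y\|X(Y)\|$.

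Let $X^{(m)}$ be the solution when only the bonds inside $[i-r-m,i+r+m]$ are kept. It is supported in that interval, and $\|X^{(1)}_t-X^{(0)}_t\|\le1$. Of the omitted bonds, only the two touching the interval can fail to commute with $X^{(m)}$. For $m\ge1$, both commute with $X^{(m-1)}$. Duhamel's formula and induction give, for every $m'>m$ and also for the full ring,

$$
\|X_t^{(m')}-X_t^{(m)}\|\le4J\int_0^t\|X_s^{(m)}-X_s^{(m-1)}\|\,ds\le\frac{(4Jt)^m}{m!}.
$$

At $m=r$ and $t=T$, this is at most $(e/4)^r$. Replacing the reduced state on the remaining $4r+1$ sites by the maximally mixed state costs $O(r/L)$. Both errors are uniform in $g$.

Define $f_R(y_i)$ as the minimum over $g$ for this isolated, maximally mixed segment of the Fibonacci chain. It depends only on the $R$-environment, and the choice $g=1/2$ shows that $f_R\le1/4$. Except for $O(R)$ sites near the seam,

$$
|\tilde F_i-f_R(y_i)|\le(e/4)^r+O(r/L).
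$$

Together with Eq. (C3), this proves the first bound in Eq. (17).

**Step 4: diffraction.** This step is the usual passage from mean almost periodicity to pure-point diffraction [22]. The points $y_j$ are equidistributed. Letting $L\to\infty$ in the bound just proved gives

$$
\int|f_R-f_{R'}|\,dy\le C\xi\left(\frac1R+\frac1{R'}\right).
$$

Hence $f_R$ converges in $L^1$ to a function $f$ obeying the second bound in Eq. (17).

All the functions involved are bounded. In spatial averages we may therefore replace $F_j$ by the step function $f_R(y_j)$, take $L\to\infty$, and then take $R\to\infty$. This gives $F_{\rm space}\to a_0$ and, for each fixed $m$,

$$
\frac1L\sum_j(F_{j+m}-F_{\rm space})(F_j-F_{\rm space})\longrightarrow\int f(y+m\tau^{-2})f(y)\,dy-a_0^2=\sum_{n\ne0}|a_n|^2e^{imq_n}.
$$

Up to $O(|m|/L)$, the left side is a Fourier coefficient of the positive measure $S(q)\,dq/2\pi$. Convergence of all these coefficients proves Eq. (18).

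Next, approximate $f_R$ in mean by trigonometric polynomials. This shows that $|L^{-1}\sum_jF_je^{iqj}|$ tends to $|a_n|$ at $q=q_n$ and to zero elsewhere, which gives the stated limits of $S(q)/L$.

Finally, $f_{2R}-f_R$ is a step function with $L^1$ norm $O(\xi/R)$ and steps of length at least $c/R$. Its total variation is thus $O(\xi)$, and its $n$th Fourier coefficient is $O(\xi/|n|)$. Sum these bounds over $R=1,2,4,\dots$ until $R\ge|n|$, and bound the remainder $f-f_R$ by Eq. (17). This gives $|a_n|\le C\xi\ln(2|n|)/|n|$ and completes the proof of Theorem 3. ∎
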